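\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Kobayashi metric in the normal direction]
{Slow Growth of the Kobayashi Metric in the Normal Direction: A One-Variable Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Forn\ae ss and Lee that, on a smoothly bounded pseudoconvex domain in $\C^3$, the Kobayashi metric in the normal direction need not be comparable to the reciprocal of the boundary distance. The proof uses subharmonic functions of one variable and works in $\C^2$ as well.
\end{abstract}

\maketitle

\section{Introduction}

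Estimates for the Kobayashi metric near a smooth boundary are due to Graham \cite{Graham}, Catlin \cite{Catlin}, Krantz \cite{Krantz}, Lee \cite{Lee} and Fu \cite{Fu}, among others. This paper concerns the normal direction. We write $\D$ for the unit disc, and ``smooth'' means $C^\infty$.

\begin{definition}
The Kobayashi metric of a domain $\Omega\subset\C^N$ at $Q\in\Omega$ in the direction $X\in\C^N$ is
\[
F_K(Q,X)=\inf\{\alpha>0:\exists\,\phi:\D\to\Omega\text{ holomorphic},\ \phi(0)=Q,\ \alpha\phi'(0)=X\}.
\]
\end{definition}

Suppose that $\Omega$ is smoothly bounded. Fix $P\in\partial\Omega$, denote the outward unit normal there by $\nu$, and put $P_\delta=P-\delta\nu$. A ball tangent to the boundary from inside gives $F_K(P_\delta,\nu)\le1/\delta$ for small $\delta$. A matching lower bound
\begin{equation}\label{lower}
F_K(P_\delta,\nu)\ge\frac C\delta,\qquad C>0,
\end{equation}
holds on strongly pseudoconvex domains \cite{Graham}, on pseudoconvex domains of finite type in $\C^2$ \cite{Catlin}, and on convex domains \cite{Lee}. It fails at strongly pseudoconcave points \cite{Krantz}.

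Forn\ae ss and Lee \cite[Theorem 3]{FL} showed that pseudoconvexity does not imply \eqref{lower}. Given $a_n\nearrow\infty$, they found a smoothly bounded pseudoconvex domain of infinite type in $\C^3$, a boundary point $P$ and numbers $\delta_n\searrow0$ with
\begin{equation}\label{goal}
F_K(P_{\delta_n},\nu)\le\frac1{a_n\delta_n}\quad\text{for every }n.
\end{equation}
Their proof starts from subharmonic functions that go back to Krantz (see \cite[Section 2]{FL}). These are carried to the cusp $\{s^2=t^3\}$, extended by local projections, cut off, and corrected so as to become plurisubharmonic. Pflug and Zwonek \cite{PZ} obtained quantitative versions by estimating each of these steps. Edigarian \cite{Ed2} replaced the cusp by a nodal curve and produced a smoothly bounded pseudoconvex domain in $\C^3$ that is not Kobayashi complete. In each case one has to build a plurisubharmonic function of two variables with prescribed behavior on singular curves.

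We prove \eqref{goal} without any such extension problem. The proof rests on the entire function
\[
f(\zeta)=1-(1-\zeta)e^\zeta,
\]
which satisfies
\begin{equation}\label{identity}
f(0)=f'(0)=0,\qquad \log|1-f(\zeta)|=\re\zeta+\log|1-\zeta|.
\end{equation}
We take a multiple of $f$ as the tangential component of an analytic disc. Since $f'(0)=0$, the derivative of the disc at its center is exactly normal. On $\{|\zeta|<n\}$, the term $\re\zeta$ allows a normal displacement of order $n$, while the term $\log|1-\zeta|$ costs a distance to the boundary of order only $\log n$. One tangential variable suffices, so we obtain \eqref{goal} in $\C^N$ for every $N\ge2$. We know of no earlier example in $\C^2$; the two-dimensional example in \cite[Section 2]{FL} uses vectors with large tangential components.

From Krantz and Forn\ae ss--Lee we keep the scheme of a rapidly convergent series with one term for each disc. The idea of making the tangential component critical at the center is from \cite{FL}. Series of regularized logarithms with accumulating poles are a familiar tool; Edigarian \cite{Ed1} uses one to obtain an incomplete balanced domain in $\C^2$ with continuous Minkowski function. The way we close up the domain is also standard; see for instance \cite{Hartogs}.

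In section 2, we use \eqref{identity} to construct a subharmonic function on $\C$. In section 3, we define the domain and prove \eqref{goal}. No result from the papers above is needed.

\section{Construction of a function on $\C$}

Let $D_n=\{\zeta\in\C:|\zeta|<n\}$. Fix a smooth, convex, nondecreasing function $\chi:\R\to[0,\infty)$ with
\[
\chi(x)=0\quad(x\le-1),\qquad \chi(x)=x\quad(x\ge1),
\]
and put $\chi(-\infty)=0$. For example, convolve $\max\{x,0\}$ with a smooth even probability density supported in $[-1,1]$.

\begin{prop}\label{prop}
There is a smooth subharmonic function $\rho$ on $\C$ with the following properties.
\begin{enumerate}
\item[(a)] $\rho(0)=0$, $d\rho(0)=0$, and $\Delta\rho$ vanishes to infinite order at $0$.
\item[(b)] For each integer $n\ge2$ there are $\epsilon_n\in(0,2^{-n}]$ and holomorphic functions $f_n:D_n\to\D$, $g_n:D_n\to\C$ such that
\[
f_n(0)=f_n'(0)=g_n(0)=0,\qquad g_n'(0)=\epsilon_n,
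\]
and
\begin{equation}\label{key}
\rho(f_n(\zeta))\le\re g_n(\zeta)+2\epsilon_n\log(1+n),\qquad\zeta\in D_n.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For $n\ge2$ let
\[
u_n(z)=\chi\bigl(n+\log|1-z|\bigr)-n+\re z.
\]
The first term vanishes near $z=1$, and away from $z=1$ it is a smooth convex function of a harmonic function. Hence $u_n$ is smooth and subharmonic on $\C$.

If $|z|<1/2$, then $n+\log|1-z|>2-\log2>1$. Therefore
\begin{equation}\label{harmonic}
u_n(z)=\re h(z)\quad\text{for }|z|<\tfrac12,\qquad\text{where } h(z)=z+\log(1-z).
\end{equation}
We use the principal logarithm, so $h(0)=h'(0)=0$.

If $\zeta\in D_n$, then \eqref{identity} gives
\[
n+\log|1-f(\zeta)|\le n+\re\zeta+\log(1+n).
\]
The right side exceeds $\log3>1$, so $\chi$ leaves it unchanged. Applying $\chi$ to both sides, we get
\begin{equation}\label{block}
u_n(f(\zeta))\le\re\bigl(\zeta+f(\zeta)\bigr)+\log(1+n),\qquad\zeta\in D_n.
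\end{equation}

\medskip
\noindent{\bf Construction of $\rho$.}
Start with $s_1=\epsilon_1=1$. For $n\ge2$, choose $s_n\in(0,s_{n-1})$ so small that
\begin{equation}\label{scale}
s_n|f|<\frac{s_{n-1}}2\quad\text{on }D_n,
\end{equation}
and put $\rho_n(z)=u_n(z/s_n)$. Then choose $\epsilon_n>0$ so small that
\begin{equation}\label{weight}
\epsilon_n\bigl(1+\|\rho_n\|_{C^n(\overline{D}_n)}\bigr)\le2^{-n}\epsilon_{n-1}.
\end{equation}
In particular the $\epsilon_n$ decrease, and $\epsilon_n\le2^{-n}$ for $n\ge2$. By \eqref{weight}, the series
\[
\rho=\sum_{k=2}^\infty\epsilon_k\rho_k
\]
converges locally uniformly with all its derivatives. Thus $\rho$ is smooth and subharmonic. By \eqref{harmonic}, each $\rho_k$ is harmonic near $0$, with $\rho_k(0)=0$ and $d\rho_k(0)=0$. Termwise differentiation gives (a).

\medskip
\noindent{\bf Construction of $f_n$ and $g_n$.}
Let $f_n=s_nf$. By \eqref{scale}, we have $|f_n|<s_k/2\le1/2$ on $D_n$ whenever $1\le k<n$. Hence
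\[
g_n(\zeta)=\epsilon_n\bigl(\zeta+f(\zeta)\bigr)+\sum_{k=2}^{n-1}\epsilon_k\,h\left(\frac{f_n(\zeta)}{s_k}\right)
\]
is holomorphic on $D_n$. Since $f(0)=f'(0)=h(0)=0$, the functions $f_n$ and $g_n$ have the required values and derivatives at $0$.

Using \eqref{harmonic} for $k<n$ and \eqref{block} for $k=n$, we obtain
\[
\sum_{k=2}^n\epsilon_k\rho_k(f_n(\zeta))\le\re g_n(\zeta)+\epsilon_n\log(1+n),\qquad\zeta\in D_n.
\]
For the remaining terms, $|f_n|<1$ and \eqref{weight} give
\[
\sum_{k>n}\epsilon_k\rho_k(f_n(\zeta))\le\sum_{k>n}2^{-k}\epsilon_{k-1}\le\epsilon_n\le\epsilon_n\log(1+n).
\]
The sum of these two estimates is \eqref{key}.
\end{proof}

\section{Construction of a domain in $\C^N$}

The case $N=3$ of the next statement gives the theorem of Forn\ae ss and Lee.

\begin{theorem}
Let $N\ge2$. There are a smoothly bounded pseudoconvex domain $\Omega\subset\subset\C^N$ and a point $P\in\partial\Omega$ of infinite type with the following property. For every sequence of positive numbers $a_n\nearrow\infty$, there is a sequence $\delta_n\searrow0$ such that
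\[
F_K(P-\delta_n\nu,\nu)\le\frac1{a_n\delta_n}\quad\text{for every }n.
\]
Here $\nu$ denotes the outward unit normal at $P$.
\end{theorem}

\begin{proof}
Take $\rho$, $\epsilon_n$, $f_n$, $g_n$ from Proposition \ref{prop}. For $(z,w)\in\C^{N-1}\times\C$ put
\[
r(z,w)=|w|^2e^{2\rho(z_1)}+\chi(|z|^2-2)-1,\qquad\Omega=\{r<0\}.
\]
We first estimate the metric and then check that $\Omega$ is a domain of the required kind.

The term containing $\chi$ vanishes for $|z|\le1$. By (a), $P=(0,1)$ is a boundary point with outward unit normal $\nu=(0,1)$. Thus $P_\delta=(0,1-\delta)$.

For $n\ge2$ let $t_n=2\epsilon_n\log(1+n)$. Since $0<\epsilon_n\le2^{-n}$, we have $0<t_n<1$ and $t_n\to0$. With $e_1=(1,0,\dots,0)\in\C^{N-1}$, define
\[
\psi_n(\zeta)=\left(f_n(\zeta)e_1,\ (1-t_n)e^{-g_n(\zeta)}\right),\qquad\zeta\in D_n.
\]
This map takes values in $\Omega$, because $|f_n|<1$ and \eqref{key} give
\[
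r(\psi_n(\zeta))\le(1-t_n)^2e^{2t_n}-1<0.
\]
The disc $\phi_n(\zeta)=\psi_n(-n\zeta)$, $\zeta\in\D$, satisfies
\[
\phi_n(0)=P_{t_n},\qquad\phi_n'(0)=n\epsilon_n(1-t_n)\nu.
\]
Therefore
\begin{equation}\label{limit}
t_nF_K(P_{t_n},\nu)\le\frac{2\log(1+n)}{n(1-t_n)}\longrightarrow0.
\end{equation}
Given $(a_n)$, by \eqref{limit} we can pick a strictly decreasing subsequence $\delta_n=t_{k_n}$ with $\delta_nF_K(P_{\delta_n},\nu)\le1/a_n$ for every $n$. This is the desired estimate.

\medskip
\noindent{\bf Smoothness and pseudoconvexity of $\Omega$.}
As $\chi$ is nondecreasing and $\chi(1)=\chi'(1)=1$, we have $\chi(x)<1$ exactly when $x<1$. So $\Omega$ lies over the ball $\{|z|^2<3\}$, and its fiber over each point $z$ of this ball is a disc centered at $w=0$, of positive radius at most $e^{-\rho(z_1)}$. Hence $\Omega$ is bounded and connected.

Suppose that $r(z,w)=0$. If $w\ne0$, then $\partial r/\partial w=\bar we^{2\rho(z_1)}\ne0$. If $w=0$, then $|z|^2=3$, and the derivatives $\partial r/\partial z_j=\bar z_j$ are not all zero. Thus $r$ is a smooth defining function for $\Omega$. It is plurisubharmonic, since $\exp(2\log|w|+2\rho(z_1))$ and $\chi(|z|^2-2)$ are convex nondecreasing functions of plurisubharmonic functions. Hence $\Omega$ is pseudoconvex.

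\medskip
\noindent{\bf The type of $P$.}
By (a), the Taylor series of $\rho(\tau)$ at $0$ has no term $\tau^j\bar\tau^k$ with $j,k\ge1$. So for every $m$ there is a holomorphic polynomial $p$ with $p(0)=0$ and $\rho(\tau)=\re p(\tau)+O(|\tau|^m)$. The nonsingular holomorphic curve $\gamma(\tau)=(\tau e_1,e^{-p(\tau)})$ has $\gamma(0)=P$, and near $\tau=0$,
\[
r(\gamma(\tau))=e^{2(\rho(\tau)-\re p(\tau))}-1=O(|\tau|^m).
\]
Since $m$ is arbitrary, $P$ is of infinite type.
\end{proof}

\end{document}
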